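# Short proofs of the Conversano–Pillay theorems on connected components and bounded orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conversano and Pillay found the first definable groups with $G^{00}\ne G^{000}$. We compute both components of both of their examples from one relation between integer matrices and two uses of saturation. We also give a direct proof of their second theorem, that a bounded orbit is equivalent to definable amenability. That proof works for all NIP groups and rests on the Sauer–Shelah lemma, the finite minimax theorem and compactness.

## 1. Statements and earlier work

We work in a $\kappa$-saturated model of a complete theory $T$, where $\kappa>|T|\ge\aleph_0$ is a strong limit cardinal. *Small* means of size less than $\kappa$. A set is *$C$-invariant* if membership in it depends only on the type over $C$.

Let $G$ be a $\emptyset$-definable group and $C$ a small set. Then $G^{00}_C$ is the least subgroup of small index that is type-definable over $C$, and $G^{000}_C$ is the least one that is $C$-invariant.

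The main theorem of [CP] (Theorems 3.2 and 3.3 there) is the following.

**Theorem A.**

1. *The theory of the pure group $\widetilde{\mathrm{SL}_2(\mathbb R)}$ has NIP. Its monster model $G$ satisfies, for every small $C$,*
$$G^{00}_C=G,\qquad G/G^{000}_C\cong\widehat{\mathbb Z}/\mathbb Z .$$
2. *Let $z\in \mathrm{SO}_2(\mathbb R)$ have infinite order. Form the central product of $\mathrm{SO}_2(\mathbb R)$ and $\widetilde{\mathrm{SL}_2(\mathbb R)}$ that identifies $z$ with a generator of $\pi_1(\mathrm{SL}_2(\mathbb R))$. This group is definable in the real field with $z$ named. Its interpretation $G$ in the monster model satisfies, for every small $C$,*
$$G^{00}_C=G,\qquad G/G^{000}_C\cong \mathrm{SO}_2(\mathbb R)/\langle z\rangle .$$

*In both cases $G^{000}_C$ does not depend on $C$.*

Call a definable set $S\subseteq G$ *thin* if, for some $k$, there are arbitrarily long finite sequences of left translates of $S$ in which any $k$ terms have empty intersection. This is "$G$-dividing" in [CS].

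**Theorem B.** *If $T$ has NIP, the following are equivalent.*

1. *$G$ is definably amenable: its definable subsets carry a left-invariant finitely additive probability measure.*
2. *Some global type of $G$ has a small orbit under left translation.*
3. *$G$ is not a finite union of thin definable sets.*

The equivalence (1)⇔(2) is [CP, Corollary 4.12] for o-minimal expansions of real closed fields, and [CS, Theorem 3.12] for NIP theories. It fails without NIP [Ch]. The implication (3)⇒(1) is due to Stonestrom [St].

### What is new

The statements are known. The contribution is their proofs.

**Theorem A.** I know two earlier approaches. One is that of [CP], generalized in [CP2]. The other, due to Gismatullin and Krupiński [GK], derives $G=G^{00}\ne G^{000}$ from a general criterion for cocycles, Asai's non-splitting theorem, and the absolute connectedness of $\mathrm{SL}_2(\mathbb R)$.

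We keep the outline of the shorter approach, [CP]: identify $G^{000}$, then use density to find $G^{00}$. We remove the theorems on which it depends.

| Input in [CP] | Replacement here |
|---|---|
| Definable cocycles for o-minimal covers [HPP2] | The carry in the addition of angles |
| Simplicity of $\mathrm{PSL}_2(K)$ | Pigeonhole on elementary matrices |
| Perfectness of $\widetilde{\mathrm{SL}_2(\mathbb R)}$ | The relation $(\tilde u_1\tilde w)^3=\tilde w^2$ |
| $A^{000}=A^{00}$ for stable groups, and for definably compact groups [HP] | One saturation argument for both cases |
| The Shelah–Gismatullin theorem on independence of parameters | Not needed |

The carry is the classical Euler cocycle (see [Gh]), and the relation is a form of the braid relation. A different explicit cocycle is used in [GK].

**Theorem B.** The proof in [CP] uses the structure theory of o-minimal groups, the classification of real simple Lie algebras, and the amenability of definably compact groups. The proofs in [CS, St] use forking in NIP theories to obtain a $G^{00}$-invariant type. They then lift Haar measure from $G/G^{00}$ by the Borel definability method of [HP].

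We replace all of this by an extremal argument in the space of measures. It uses no forking, connected components or Haar measure.

## 2. Proof of Theorem A

### 2.1 The groups

For $x\in\mathrm{SL}_2(\mathbb R)$, let $2\pi\theta(x)$ be the argument of the first column of $x$, with $\theta(x)\in[0,1)$. Put
$$c(x,y)=\begin{cases}1&\text{if }\theta(xy)<\theta(x),\\0&\text{otherwise.}\end{cases}$$
Comparing the arguments of two vectors is a semialgebraic condition, so $c$ is definable in the real field.

The universal cover of $\mathrm{SL}_2(\mathbb R)$ is the group of lifts to $\mathbb R$ of its action on the circle $\mathbb R/\mathbb Z$ of rays. These lifts are increasing and commute with integer translations. Let $s_x$ be the lift of $x$ with $s_x(0)=\theta(x)$. Then $s_xs_y(0)\in[\theta(x),\theta(x)+1)$, and hence $s_xs_y=s_{xy}+c(x,y)$.

Thus both groups, interpreted in a monster model, have the form
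$$G=A\times\mathrm{SL}_2(K),\qquad (a,x)(b,y)=(a+b+c(x,y)z,\ xy).$$
Here $K\succ\mathbb R$ is real closed and $A$ is an abelian group, written additively.

* **Case 1.** The model extends the disjoint union of $(\mathbb Z,+,1)$ and the real field. The group $A$ is the first sort, and $z=1$. Put $\Omega=\widehat{\mathbb Z}$ and $I_n=n!A$. We pass to the pure group at the end.
* **Case 2.** The model is $K$ with $z$ named, and $A=\mathrm{SO}_2(K)$. Put $\Omega=\mathrm{SO}_2(\mathbb R)$, and let $I_n$ be the arc of points at distance less than $1/n$ from the identity.

Taking residues in Case 1, or standard parts in Case 2, gives a surjective homomorphism $\mathrm{st}:A\to\Omega$ with kernel $I=\bigcap_n I_n$. We need two properties of $A$.

**(a)** $A=I_n+\mathbb Zz$ for every $n$. This is the density of $\mathbb Zz$ in $\Omega$.

**(b)** A definable subset of $A$ splits only finitely many cosets of $I$, where to *split* a set is to meet it without containing it. Indeed, by quantifier elimination, such a subset is a Boolean combination of points and congruence classes in Case 1, and a finite union of points and arcs in Case 2.

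Identify $A$ with the central subgroup $A\times\{1\}$, and write $\tilde x=(0,x)$. The map $(a,x)\mapsto a+\mathbb Zz$ is a homomorphism from $G$ onto $A/\mathbb Zz$, with kernel
$$L=\mathbb Zz\times\mathrm{SL}_2(K).$$
Consequently $IL$ is a normal subgroup and
$$G/IL\cong\Omega/\mathbb Zz. \tag{2.1}$$

### 2.2 Subgroups of small index

**Lemma 1.** *Every subgroup of $G$ of small index contains $L$. Moreover $L=[G,G]$.*

*Proof.* Put
$$u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad r=u_1w=\begin{pmatrix}1&-1\\1&0\end{pmatrix}.$$
Fix $t\ne0$ and let $N\subseteq L$ be the normal closure of $\tilde u_t$ in $G$. We show that $N=L$.

If $p$ is upper triangular with positive diagonal, then $c(p,x)=0$ for all $x$. So $p\mapsto\tilde p$ is a homomorphism on such matrices. Conjugation by $\mathrm{diag}(s,s^{-1})$, for $s>0$, multiplies $t$ by $s^2$, and inversion negates $t$. Hence $N$ contains $\tilde u_{t'}$ for every $t'\in K$. The $u_{t'}$ and their conjugates by $w$ are the elementary matrices, so $N$ projects onto $\mathrm{SL}_2(K)$.

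It remains to show $z\in N$. We have $r^3=w^2=-1$. The values of $\theta$ at $r,r^2,r^3$ are $\frac18,\frac14,\frac12$, and at $w,w^2,w^3,w^4$ they are $\frac14,\frac12,\frac34,0$. The only carry is at $w^4$, so
$$(\tilde u_1\tilde w)^3=\tilde w^2,\qquad \tilde w^4=z .$$
Modulo $N$, the first relation reads $\tilde w^3=\tilde w^2$. Thus $\tilde w\in N$, so $z\in N$ and $N=L$.

Now let $H$ have small index. The permutation group of $G/H$ is small and $K$ is not. So some $\tilde u_t$ with $t\neq0$ acts trivially on $G/H$. Its normal closure $L$ then acts trivially too, and $L\subseteq H$.

Finally, $\tilde u_3$ is the commutator of $(0,\mathrm{diag}(2,\frac12))$ and $\tilde u_1$, so $L\subseteq[G,G]$. Equality holds because $G/L$ is abelian. ∎

### 2.3 The components

**Claim: $G^{000}_C=IL$.** The subgroup $IL=(I+\mathbb Zz)\times\mathrm{SL}_2(K)$ is $\emptyset$-invariant, and it has small index by (2.1).

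Let $H$ be any $C$-invariant subgroup of small index. By Lemma 1 it contains $L$. Enlarge $C$ by a set of coset representatives for $H$, so that every coset of $H$ is $C$-invariant.

Let $e\in I$. Since $A/I$ is infinite, (b) shows that any finitely many definable sets leave some coset of $I$ unsplit. By saturation there is therefore $a\in A$ with
$$\mathrm{tp}(a/C)=\mathrm{tp}(a+e/C).$$
These two elements lie in the same coset of $H$, so $e\in H$. Thus $IL\subseteq H$.

**Claim: $G^{00}_C=G$.** Let $H$ be a subgroup of small index, type-definable over $C$. By the previous claim it contains $IL$. Let $a\in A$. By (a), the partial type
$$y\in H,\qquad y\in a+I_n\quad(n\ge1)$$
is finitely satisfiable in $\mathbb Zz\subseteq H$. A realization $y$ gives $a\in y+I\subseteq H$. Hence $H\supseteq AL=G$.

With (2.1), this proves part 2, and it computes the components of part 1 in the two-sorted language.

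**The pure group.** In Case 1, the structure $(G,\cdot)$ is interpretable in a disjoint union of two NIP structures, so it has NIP. A subgroup that is invariant or type-definable in the group language is so in the two-sorted language as well. We therefore only need to check that $IL$ is invariant in the group language.

Since $A\subseteq Z(G)\subseteq A\times\{\pm1\}$, Lemma 1 gives
$$IL=\Big(\bigcap_{n\ge1}\{g^n:g\in Z(G)\}\Big)\cdot[G,G].$$
This is a countable union of sets that are $\emptyset$-type-definable in the group language. Theorem A is proved. ∎

**Remark (choice of cocycle).** The groups in [CP] are presented using an unspecified semialgebraic cocycle $h$ with finite image that describes the universal cover. Every such choice gives our groups, up to definable isomorphism.

Indeed, the isomorphism from the $h$-presentation of the cover to the $c$-presentation has the form $(n,x)\mapsto(\pm n+b(x),x)$. Each $x$ is a product of four elementary matrices, hence of four commutators. Lifting this product in the two presentations gives $(n_h,x)$ and $(n_c,x)$, where $n_h$ and $n_c$ are finite-valued semialgebraic functions of the eight matrices involved. Commutators do not depend on the choice of lifts, so $b(x)=n_c\mp n_h$. Thus $b$ is semialgebraic with finite image, and $(a,x)\mapsto(\pm a+b(x)z,x)$ is the required isomorphism.

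## 3. Proof of Theorem B

This section is independent of Section 2. A *measure* is a finitely additive probability measure on the definable subsets of $G$. Measures form a convex set, compact under pointwise convergence, on which $G$ acts by $(h\mu)(E)=\mu(h^{-1}E)$. Any probability measure on a finite algebra of definable sets extends to a finitely supported measure: choose a point in each atom.

NIP enters only through the Sauer–Shelah lemma, applied to formulas and their duals (see [Si, Chapter 6]):

> If $\mathcal F$ is a family of subsets of $G$ defined by instances of finitely many formulas, there is an integer $d\geq 1$ with the following property. For all $m\ge2$, the family $\mathcal F$ has at most $m^d$ traces on any $m$ points, and the Venn diagram of any $m$ members of $\mathcal F$ has at most $m^d$ nonempty cells.

### 3.1 Two counting lemmas

Both lemmas are classical. The first is Dudley's packing bound [D]. The second combines Matoušek's counting argument [M] with the duality step of Alon and Kleitman [AK].

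Call a list of sets *$\varepsilon$-separated* for $\mu$ if the symmetric difference of any two terms has measure at least $\varepsilon$.

**Lemma 2.** *For $\mathcal F$ as above and $0<\varepsilon\le1$, the length of an $\varepsilon$-separated list in $\mathcal F$ is bounded independently of the measure.*

*Proof.* Take such a list of length $k\ge2$. We may assume that the measure is finitely supported. Sample $m=\lceil 2\varepsilon^{-1}\ln k\rceil$ independent points. The probability that some two terms have the same trace is at most $\binom k2e^{-\varepsilon m}<1$. Hence $k\le\lceil 2\varepsilon^{-1}\ln k\rceil^d$, which bounds $k$. ∎

**Lemma 3.** *If a definable set $S$ is not thin, there is $\delta>0$ such that, for every finite $F\subseteq G$, some finitely supported measure $\lambda$ has $\lambda(g^{-1}S)\ge\delta$ for all $g\in F$.*

*Proof.* Suppose there is no such $\delta$. Take $d$ for the family of left translates of $S$, put $k=d+1$, and let $m\ge k$. The value $\delta=1/(2m)$ fails for some $F$. Apply the minimax theorem to the finite incidence matrix between the sets $g^{-1}S$, $g\in F$, and their nonempty Venn cells. It gives a random translate of $S$ that contains each given point with probability less than $1/(2m)$.

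Let $\alpha_m$ be the probability that $k$ independent copies of this translate have a common point. Take $m$ independent copies, and a set $J$ of $k$ indices. If the copies indexed by $J$ have a common point, fix one. With conditional probability at least $1/2$, all the other copies miss it. So the Venn cell indexed by $J$ is nonempty with probability at least $\alpha_m/2$. Summing over $J$ gives
$$\frac{\alpha_m}{2}\binom m{d+1}\le m^d .$$
Thus $\alpha_m\to0$. Given $\ell$, choose $m$ with $\binom\ell k\alpha_m<1$. With positive probability, no $k$ out of $\ell$ independent copies have a common point. Hence $S$ is thin. ∎

### 3.2 The implications (1)⇒(2)⇒(3)

These arguments are standard; compare [HPP1, §3] and [CS, §3].

**(1)⇒(2).** Let $\mu$ be invariant. For each formula and each $n$, Lemma 2 gives a finite maximal $1/n$-separated list of instances. These at most $|T|$ sets are dense for the pseudometric $\mu(E\triangle E')$. So there are at most $2^{|T|}$ definable sets modulo null sets. The global types containing all sets of measure $1$ therefore form a nonempty $G$-invariant set of size at most $2^{2^{|T|}}<\kappa$.

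**(2)⇒(3).** If $G$ is a finite union of thin sets, every global type $p$ contains a thin set $S$. By saturation there are $k$ and $(g_i)_{i<\kappa}$ such that any $k$ of the sets $g_iS$ have empty intersection. Since $g_iS\in g_ip$, the map $i\mapsto g_ip$ has finite fibres. So the orbit of $p$ is not small.

### 3.3 The implication (3)⇒(1)

Fix definable sets $D_1,\dots,D_n\subseteq G$, a finite set $F\subseteq G$ containing $1$, and $0<\varepsilon\le1$. By compactness of the space of measures, it suffices to find a measure for which, for each $i$, the measures of the sets $g^{-1}D_i$, $g\in F$, differ by at most $4\varepsilon$.

The idea is to make the infimum of the measures of translates as large as possible. Translates of noticeably larger measure are then confined to thin sets, since otherwise averaging would raise the infimum. Steps 1 and 2 include a finite version of the Keisler-style argument for definable measures in [HP, Lemma 5.8].

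**Step 1: an extremal measure.** The functions $m_i(\nu)=\inf_{g\in G}\nu(g^{-1}D_i)$ are upper semicontinuous. Choose a measure maximizing $\sum_i m_i$, and let $\sigma_i$ be its value of $m_i$. The set
$$Q=\{\nu:\ \nu(g^{-1}D_i)\ge\sigma_i\text{ for all }g\in G\text{ and all }i\}$$
is nonempty, compact, convex and $G$-invariant. By maximality,
$$m_i(\nu)=\sigma_i\quad\text{for all }\nu\in Q\text{ and all }i. \tag{3.1}$$

Let $\mathcal F$ consist of the left translates of the $D_i$. By Lemma 2, we can choose $\mu\in Q$ and a list $E_1,\dots,E_k\in\mathcal F$, $\varepsilon$-separated for $\mu$, with $k$ largest among all such choices. Let $\mathcal A$ be the finite algebra generated by the $E_j$. We claim:
$$\nu\in Q,\quad \nu|_{\mathcal A}=\mu|_{\mathcal A},\quad E\in\mathcal F\quad\Longrightarrow\quad|\nu(E)-\mu(E)|<2\varepsilon. \tag{3.2}$$
Indeed, the list is also $\varepsilon$-separated for $(\mu+\nu)/2\in Q$, and it cannot be extended by $E$. So for some $j$,
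$$|\nu(E)-\mu(E)|\le\nu(E\triangle E_j)+\mu(E\triangle E_j)<2\varepsilon .$$

Put $f_i(g)=\mu(g^{-1}D_i)$. Then $f_i\ge\sigma_i$, and $(h\mu)(g^{-1}D_i)=f_i(gh)$.

**Step 2: $G$ has a finite cover by definable sets on each of which every $f_i$ varies by at most $4\varepsilon$.**

Fix $a\in G$. By compactness, the implication (3.2) for the sets $E=a^{-1}D_i$ needs only finitely many of the inequalities defining $Q$. Say it needs only those with $g\in\{g_1,\dots,g_\ell\}$.

Let $S_a$ be the set of $b\in G$ for which there are $h_1,\dots,h_\ell\in G$ such that the two finite lists
$$(E_j,\ g_t^{-1}D_i,\ a^{-1}D_i)_{j,t,i}\qquad\text{and}\qquad(E_j,\ h_t^{-1}D_i,\ b^{-1}D_i)_{j,t,i}$$
have the same pattern of nonempty Venn cells. Then $a\in S_a$, and $S_a$ is definable over the finitely many parameters of the $D_i$ and $E_j$. These parameters do not depend on $a$. So, by saturation, finitely many $S_a$ cover $G$.

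For $b\in S_a$, matching the two lists gives an isomorphism between the finite Boolean algebras they generate. Pull $\mu$ back from the second algebra to the first, and extend the result to a measure $\nu$. Then
$$\nu|_{\mathcal A}=\mu|_{\mathcal A},\qquad \nu(g_t^{-1}D_i)=f_i(h_t)\ge\sigma_i,\qquad \nu(a^{-1}D_i)=f_i(b).$$
By the choice of the $g_t$, we get $|f_i(b)-f_i(a)|<2\varepsilon$. This proves Step 2.

**Step 3: if a member $S$ of this cover is not thin, then $f_i\le\sigma_i+4\varepsilon$ on $S$ for every $i$.**

Fix $i$ and put $\eta=\inf_Sf_i-\sigma_i\ge0$. Take $\delta$ from Lemma 3. For a finite $F'\subseteq G$, take the corresponding $\lambda$, and put $\nu=\sum_h\lambda(\{h\})\,h\mu\in Q$. For $g\in F'$,
$$\nu(g^{-1}D_i)=\sum_h\lambda(\{h\})f_i(gh)\ \ge\ \sigma_i+\eta\,\lambda(g^{-1}S)\ \ge\ \sigma_i+\eta\delta .$$
As $F'$ was arbitrary and $Q$ is compact, some member of $Q$ has $m_i\ge\sigma_i+\eta\delta$. By (3.1), $\eta=0$. Step 2 now gives the bound.

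**Step 4: conclusion.** Let $B$ be the union of the thin members of the cover. Translates of thin sets are thin, so hypothesis (3) gives an element
$$h\in G\setminus\bigcup_{g\in F}g^{-1}B .$$
For each $g\in F$, the element $gh$ lies in a member of the cover that is not thin. By Step 3,
$$(h\mu)(g^{-1}D_i)=f_i(gh)\in[\sigma_i,\ \sigma_i+4\varepsilon]\qquad\text{for all }i.$$
So $h\mu$ is the required measure. ∎
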